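\documentclass[aps,prd,10pt,notitlepage,nofootinbib]{revtex4-1}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{\Large \bf Maximizing the number of edges in three-dimensional colored triangulations with building blocks of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
A three-dimensional colored triangulation is a gluing of building blocks, each of which is a cone over a triangulated surface. Bonzom proved that, when the number of edges is maximal, a block bounded by a sphere is attached to the others by 2-edge-cuts only, and conjectured that a weaker statement holds for other surfaces. We prove such a statement in every genus, with the optimal constant. A block of genus $g$ is attached by edge-cuts of size at most $16g+2$, this size occurs for every $g$, and only $O(g)$ of the attaching edges lie outside 2-edge-cuts. For the torus we determine all the cuts. Besides 2-edge-cuts there is at most one, of size 6 or 18, modelled on $K_{3,3}$ or on the Pappus graph. We also show that the maximal number of edges is a sum of independent contributions of the blocks as soon as all blocks but one have genus at most two. In particular, the corresponding invariants of a complex Gaussian tensor factorize at large $N$.
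\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%

In a three-dimensional {\bf colored triangulation}, the four triangles of each tetrahedron carry the colors $0,1,2,3$. Cutting along the triangles of color 0 decomposes the triangulation into {\bf colored building blocks}. Each of them is a cone over a triangulated surface, and the dual graph of this surface is called a {\bf bubble}. The blocks homeomorphic to the ball are those whose bubble has genus zero. Given a collection of blocks, one asks which gluings have the largest number of edges. These gluings play the role that planar maps play in two dimensions, and they govern the large $N$ limit of tensor models \cite{Uncoloring, Lionni}.

Bonzom answered this question for balls \cite{Bonzom}. He proved that a planar bubble in a maximal gluing has the {\bf maximal 2-cut property}: it is attached to the rest by 2-edge-cuts only, placed along an optimal pairing of its own vertices. He deduced a formula for the maximal number of edges when all bubbles but one are planar. He also expected an extension to tori, and conjectured a weaker form of the property for non-spherical bubbles in general (see also \cite{HDR}). Our main results are the following.
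\begin{itemize}
\item {\bf Theorem \ref{thm:Genus}} holds for a bubble of any genus $g$, glued to arbitrary bubbles. In a maximal gluing, if it has incident edge-cuts with more than two edges, their sizes $m_1,\dotsc,m_L$ satisfy
\begin{equation*}
\sum_{l=1}^L (m_l-4)\leq 16g-2 .
\end{equation*}
In particular, every incident cut has at most $16g+2$ edges. The case $g=0$ is the main theorem of \cite{Bonzom}, which we do not use. {\bf Theorem \ref{thm:Sharp}} shows that the bound is attained for every $g$.
\item {\bf Theorem \ref{thm:Additive}} extends the formula for the maximal number of edges from genus zero to genus at most two.
\item {\bf Theorem \ref{thm:Torus}} solves the case of the torus. A bubble of genus one has at most one incident cut with more than two edges. That cut has 6 or 18 edges, and both of its sides are bounded by $K_{3,3}$ or by the Pappus graph, respectively. This describes all maximal gluings of bubbles of genus at most one.
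\end{itemize}

To our knowledge, no bound on the cuts in terms of the genus was available for $g>0$. The closest earlier results are these.
\begin{itemize}
\item Melonic bubbles \cite{Uncoloring} and the octahedron \cite{Octahedra} were treated before \cite{Bonzom}. The gluings of the single toroidal bubble $K_{3,3}$, where 6-edge-cuts already appear, were described in \cite{Stuffed}.
\item Gurau, Joos and Sudakov \cite{GJS} showed that large $N$ factorization fails for most large tensor invariants. Berthold and Keppler \cite{BK} found the smallest counterexamples for real tensors.
\item Carrozza, Chevrier and Lionni \cite{CCL} proved factorization for invariants with tree-like dominant pairings. Their treatment of planar bubbles rests on \cite{Bonzom}; see \cite{Smith} for a recent account.
\end{itemize}

We borrow several tools. Flips, contractions and the two flips at a face of degree four are used as in \cite{Bonzom}. Testing a bubble against its mirror image, and averaging over the pairings parallel to one color, come from \cite{GJS}. The improvement by one switch in Lemma \ref{lemma:Cells} is used in \cite{BK}. The threshold in Lemma \ref{lemma:Opening} is close to the adequate subgraphs of Xu and Sankoff \cite{XuSankoff} in the genome median problem. Bubbles built on $\ZZ_m^2$ and their dominant pairings appear in the study of multi-entropy \cite{PWW}. The new ingredient is to detach the whole bubble in one step, and to control the connected components that this creates through an inequality for two-dimensional complexes, Lemma \ref{lemma:Complex}.

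Section \ref{sec:Graphs} states the problem in terms of colored graphs. Section \ref{sec:Tools} introduces the moves on these graphs. Theorem \ref{thm:Genus} is proved in Section \ref{sec:AnyGenus}. The other theorems are proved in Section \ref{sec:SmallGenus}, which ends with the questions we leave open.

%%%%%%%%%%%%%%%%%%%%%%%
\section{Colored graphs, bubbles and bicolored cycles} \label{sec:Graphs}
%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Bubbles}

A {\bf pairing} of $n$ white and $n$ black vertices is a perfect matching between white and black. For two pairings, $[\alpha,\beta]$ is the number of cycles of $\alpha\cup\beta$, a common edge counting as a cycle. A {\bf switch} of $\alpha$ exchanges the partners of two white vertices. It increases $[\alpha,\beta]$ by one if these vertices are on the same cycle, and decreases it by one otherwise. Hence $d(\alpha,\beta)=n-[\alpha,\beta]$ is the least number of switches leading from $\alpha$ to $\beta$, and is a distance.

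Three pairings form a graph $B=(\sigma_1,\sigma_2,\sigma_3)$ with edges of colors $1,2,3$. It is a {\bf bubble} if it is connected, and a union of bubbles in general. Its {\bf faces} are its bicolored cycles. There are $f_{ab}=[\sigma_a,\sigma_b]$ faces of colors $\{a,b\}$, and $f$ in total. Filling the faces with discs gives an orientable surface. If it has $\kappa$ components whose genera add up to $g=g(B)$, then
\begin{equation} \label{Euler}
f=n+2\kappa-2g .
\end{equation}
For a pairing $\pi$ of the vertices of $B$, we set
\begin{equation}
C_0(B,\pi)=\sum_{c=1}^3[\sigma_c,\pi],\qquad C_1(B)=\max_\pi C_0(B,\pi).
\end{equation}

\subsection{Gluings}

A {\bf gluing} of a union of bubbles $U$ is a graph $G$ obtained by adding a pairing, whose edges have color 0. We write $C_0(G)$ for its number of cycles with colors $\{0,c\}$, $c=1,2,3$. The graph $G$ is dual to a colored triangulation, which has $C_0(G)+f(U)$ edges \cite{Bonzom}. We call $G$ {\bf maximal} if it is connected and maximizes $C_0$ among the connected gluings of $U$.

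It is convenient to allow disconnected gluings. With $\kappa(G)$ the number of components, let
\begin{equation}
\Phi(G)=C_0(G)-3\kappa(G),\qquad M(U)=\max_G\Phi(G),
\end{equation}
and call $G$ {\bf optimal} if $\Phi(G)=M(U)$. Switching two edges of color 0 in different components joins these components and lowers $C_0$ by 3, so it preserves $\Phi$. Therefore the maximal gluings are the connected optimal ones, and they have $C_0=M(U)+3$. Each component of an optimal gluing is maximal. For a bubble $B$ and any union of bubbles $Y$,
\begin{equation}
M(B)=C_1(B)-3,\qquad M(B\sqcup Y)\geq M(B)+M(Y).
\end{equation}
We say that $B$ is {\bf additive} if the last inequality is an equality for every $Y$.

%%%%%%%%%%%%%%%%%%%%%%%
\section{Flips, contractions and edge-cuts} \label{sec:Tools}
%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Flips and contractions}

The {\bf flip} of two edges $e,e'$ of color 0 is the switch of these edges. Let $I(e,e')$ be the set of colors $c$ such that $e$ and $e'$ lie on the same cycle of colors $\{0,c\}$. The flip changes $C_0$ by $2|I(e,e')|-3$.

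Let $v$ be a white and $w$ a black vertex of $B$, joined by $q\geq 0$ edges of $B$. The {\bf contraction} $B/vw$ is obtained by deleting $v$, $w$ and these edges, and joining the remaining half-edges of the same color. If $vw$ is an edge of color 0 in a gluing $G$, the same operation gives a gluing $G/vw$, and
\begin{equation} \label{Contraction}
C_0(G)=C_0(G/vw)+q .
\end{equation}

\begin{lemma} \label{lemma:Contraction}
If $v$ and $w$ lie on a common face of a union of bubbles $B$, then $g(B/vw)\leq g(B)$.
\end{lemma}

\begin{proof}
If an edge joins $v$ to $w$, subdivide it by two new vertices and join these by the two other colors. This preserves $g(B)$ and only adds a two-vertex component to $B/vw$. We may thus assume $q=0$.

Let $j\geq1$ be the number of faces containing both $v$ and $w$. The contraction splits each of them in two. For each of the other $3-j$ pairs of colors, it merges the faces through $v$ and $w$. So $f$ changes by $2j-3$. Each component created by the contraction contains one of the three new edges, and a merged face connects two of these edges. So $\kappa$ grows by at most $j-1$. By \eqref{Euler}, $2g$ changes by at most $-1+2(j-1)-(2j-3)=0$.
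\end{proof}

\subsection{Edge-cuts and boundary bubbles}

A {\bf cut} is a set of edges of color 0 whose removal splits a component of $G$ into two connected sides, each of these edges joining the two sides. Let $Z$ be the set of their ends on the first side. From $v\in Z$, follow the cycle of colors $\{0,c\}$ through the first side until it meets the cut again. This defines a pairing $\beta_c$ of $Z$. Doing the same through the second side defines a pairing $\rho_c$ of $Z$. In particular $|Z|=2k$ is even. The unions of bubbles $\beta=(\beta_c)$ and $\rho=(\rho_c)$ are the two {\bf boundaries} of the cut.

To {\bf open} the cut along a pairing $\tau$ of $Z$ is to remove its edges and to close each side with new edges of color 0 placed according to $\tau$.

\begin{lemma} \label{lemma:Opening}
Let $K$ be either boundary of a cut with $2k$ edges. Opening the cut along $\tau$ changes $\Phi$ by at least $2C_0(K,\tau)-3k-3$.
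\end{lemma}

\begin{proof}
One component is created, so the change is $\sum_c\bigl([\beta_c,\tau]+[\rho_c,\tau]-[\beta_c,\rho_c]\bigr)-3$. This is symmetric in $\beta$ and $\rho$. The triangle inequality $d(\rho_c,\tau)\leq d(\rho_c,\beta_c)+d(\beta_c,\tau)$ reads $[\rho_c,\tau]-[\beta_c,\rho_c]\geq[\beta_c,\tau]-k$.
\end{proof}

An abelian group $A$ with three elements $u_1,u_2,u_3$ defines a graph whose white and black vertices are two copies of $A$, with $\sigma_c(x)=x+u_c$. Its {\bf reflections} are the pairings $\tau_t(x)=t-x$, for $t\in A$. We need the following bubbles.
\begin{itemize}
\item $P_0$ is the two-vertex bubble, with $A=0$.
\item $P_1$ is $K_{3,3}$, with $A=\ZZ_3$ and $u_c=c$.
\item $P_2$ is the Pappus graph, with $A=\ZZ_3^2$ and $(u_1,u_2,u_3)=((1,0),(0,1),(0,0))$.
\item $D$ is defined like $P_2$, with $A=\ZZ_4^2$.
\end{itemize}
The bubbles $P_1$ and $P_2$ have genus one, and all their faces are hexagons. In $P_r$, the involution $\sigma_c^{-1}\tau_t$ has exactly one fixed point, so
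\begin{equation} \label{Reflection}
2C_0(P_r,\tau_t)=3\cdot 3^r+3 .
\end{equation}

\begin{definition}[$P_r$-cuts and splices]
A cut is a {\bf $P_r$-cut} if $\beta=\rho$ and this graph is isomorphic to $P_r$. By \eqref{Reflection}, opening it along a reflection preserves $\Phi$. The inverse operation is called a {\bf splice}.
\end{definition}

The $P_0$-cuts are simply the 2-edge-cuts.

\begin{lemma} \label{lemma:Rigid}
In an optimal gluing, a cut with one boundary isomorphic to $P_r$ is a $P_r$-cut.
\end{lemma}

\begin{proof}
Say $\beta=P_r$. By \eqref{Reflection} and optimality, the triangle inequalities in the proof of Lemma \ref{lemma:Opening} are equalities for every reflection $\tau$. Suppose $\rho_c\neq\beta_c$. A switch of $\beta_c$ at two suitable white vertices $x,y$ brings it closer to $\rho_c$. For $t=x+y+u_c$, these vertices are on the same cycle of $\beta_c\cup\tau_t$, so the switch also brings $\beta_c$ closer to $\tau_t$. The triangle inequality is then strict for $\tau_t$, a contradiction.
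\end{proof}

\subsection{A lower bound for one-bubble graphs}

In view of Lemma \ref{lemma:Opening}, we define the {\bf surplus} of a nonempty union of bubbles with $2n$ vertices as
\begin{equation}
s(K)=2C_1(K)-3n-3 .
\end{equation}
It is odd when $n$ is even. To bound it from below, fix a color $c$, call the others $a,b$, and start from
\begin{equation} \label{Parallel}
C_0(K,\sigma_c)=n+f_{ac}+f_{bc}.
\end{equation}
Arrange the edges of color $c$ in an array whose rows are the faces of colors $\{a,c\}$ and whose columns are the faces of colors $\{b,c\}$. A {\bf cell} consists of the edges shared by a row and a column. Rows and columns are cyclically ordered by $\sigma_a^{-1}\sigma_c$ and $\sigma_b^{-1}\sigma_c$.

\begin{lemma} \label{lemma:Cells}
We have $C_1(K)\geq n+f_{ac}+f_{bc}+j$ in the following cases.
\begin{enumerate}
\item $j=1$, if some cell has at least two edges.
\item $j=2$, if two such cells lie in different rows and different columns, or if $f_{ac}=f_{bc}=2$ and $n\geq7$.
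\item $j=1$, if no cell has two edges and two rows meet the same three columns in opposite cyclic orders. The same holds with rows and columns exchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
Switching two edges of a cell in the pairing $\sigma_c$ loses one cycle of colors $\{0,c\}$ and splits the row and the column. It thus gains one cycle. A second switch gains one more if its two edges have not been separated by the first. This gives item 1 and the first half of item 2.

With at least seven edges in four cells, either the first half of item 2 applies, or there are two cells with at least two and at least three edges, or a cell has at least four edges. In the second case, switch two edges of the first cell. The two cells share at most one face, so two edges of the other cell stay together. In the third case, four edges can be grouped into two pairs in three ways, and each of the two cyclic orders makes only one of these ways crossing. Use a way which is crossing in neither.

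For item 3, switch the edges of the two rows in each of the three columns. This loses three cycles of colors $\{0,c\}$, splits three columns, and turns the two rows into three cycles.
\end{proof}

\begin{proposition} \label{prop:Surplus}
If $n(K)\leq9$ or $g(K)\leq2$, then $s(K)\geq0$.
\end{proposition}

\begin{proof}
Take a counterexample with $n$ minimal. It is connected, because $C_1$ is superadditive over components, and $n\geq2$. If $q\geq1$ edges join $v$ and $w$, the proposition applies to $K/vw$ by Lemma \ref{lemma:Contraction}, and \eqref{Contraction} gives
\begin{equation*}
s(K)\geq s(K/vw)+2q-3 .
\end{equation*}
So $K$ has no face of degree 2, which forces $n\geq3$. It has no face of degree 4 either, since contracting an edge of such a face creates a face of degree 2, and then $s(K/vw)\geq1$. Moreover $n$ is even, since otherwise $s(K/vw)\geq1$ by parity.

Thus $f_{ab}\leq n/3$ for all $a,b$, and $f$ is even by \eqref{Euler}. This excludes $n=4$. We must show that $C_1(K)\geq 3n/2+2$.

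Let $n=6$ or $8$. Up to a permutation of colors, $(f_{12},f_{13},f_{23})$ is $(2,2,2)$ or $(1,1,2)$. In the first case, Lemma \ref{lemma:Cells} gives $C_1(K)\geq11$ or $14$, respectively. In the second case, contracting an edge of color 2 splits the face of colors $\{1,3\}$, so that $f_{13}=f_{23}=2$ in $K/vw$. Lemma \ref{lemma:Cells} gives $C_1(K/vw)\geq10$ or $13$, which suffices.

Let $n\geq10$. Then $g(K)\leq2$, so $f\geq n-2$. Averaging \eqref{Parallel} over $c$ gives $C_1(K)\geq n+2f/3$. This exceeds $3n/2+1$ unless $f=n-2$ and $n\leq14$. Three cases remain.
\begin{itemize}
\item $n=10$. The numbers of faces are $3,3,2$. Ten edges lie in nine cells, so $C_1(K)\geq17$.

\item $n=12$. If the numbers of faces are $4,4,2$, then \eqref{Parallel} gives 20. Otherwise say $f_{12}=4$ and $f_{13}=f_{23}=3$. If a cell of color 1 or 2 has two edges, item 1 gives 20. If not, each of these cells has exactly one edge, so the faces of colors $\{1,3\}$ and $\{2,3\}$ have degree 8. The array of color 3 is then $3\times3$, with four edges in each row and each column. Each row has a cell with at least two edges, and these three cells cannot all be in one column. Item 2 gives 20.

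\item $n=14$. All $f_{ab}$ equal 4, so \eqref{Parallel} gives 22, and we may assume that items 1 and 3 do not apply. The edges of color 3 then fill 14 cells of a $4\times4$ array. The two empty cells are in different rows and different columns. Every row is ordered like a full row, and every column like a full column. Hence $K$ is obtained from $D$ by contracting two edges $e,e'$ of color 3 with no common face. The reflection of $D$ containing $e$ has $8+8+10=26$ cycles. Contracting $e$ loses one of them. A flip which makes the pairing contain $e'$ loses at most one, and contracting $e'$ loses one. So $C_1(K)\geq23$. \qedhere
\end{itemize}
\end{proof}

\begin{corollary} \label{cor:SmallCuts}
In an optimal gluing, a cut with at most 18 edges has $2$, $6$, $10$, $14$ or $18$ edges, and can be opened without losing optimality. A cut with 6 edges is a $P_1$-cut.
\end{corollary}

\begin{proof}
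By Lemma \ref{lemma:Opening} and Proposition \ref{prop:Surplus}, the boundary $K$ has $s(K)=0$, so $k$ is odd and the best opening preserves $\Phi$. If $k=3$, then $K$ has no face of degree 2, as such a face gives $s(K)\geq1$. So $K=P_1$, and Lemma \ref{lemma:Rigid} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Colored graphs with bubbles of arbitrary genus} \label{sec:AnyGenus}
%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Detaching a bubble}

Let $G$ be a gluing of $B\sqcup Y$, where $B$ is a bubble. Each component of $G\setminus B$ adjacent to $B$ is attached to it by a cut, which we call {\bf incident} on $B$. We take the side of $B$ as the first side, and call $\beta$ the inner and $\rho$ the outer boundary. An edge of color 0 with both ends in $B$ is {\bf internal}.

\begin{definition}[Blocks]
The {\bf blocks} of $B$ in $G$ are the sets $Z$ of the incident cuts and the sets of ends of the internal edges. They form a partition $Q$ of the vertices of $B$. A block with two vertices is a {\bf pair}, and the other blocks are {\bf large}.
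\end{definition}

From now on, ``block'' refers to this definition. The outer boundaries and the internal edges together define three pairings $\rho_1,\rho_2,\rho_3$ of the vertices of $B$, which preserve every block. We write $Q\vee\tau$ for the finest partition coarser than $Q$ and a pairing $\tau$, and $|Q\vee\tau|$ for its number of classes. Set
\begin{equation}
\Gamma(\tau)=\sum_{c=1}^3\bigl([\sigma_c,\tau]+[\rho_c,\tau]-[\sigma_c,\rho_c]\bigr)-3|Q\vee\tau| .
\end{equation}

\begin{lemma} \label{lemma:Detach}
For every pairing $\tau$ of $B$, we have $\Gamma(\tau)\leq M(B)+M(Y)-\Phi(G)$. In particular $\Gamma(\tau)\leq0$ if $G$ is optimal.
\end{lemma}

\begin{proof}
Remove $B$ from $G$ and close it with $\tau$. Reconnect the half-edges left in $Y$ along the paths which alternate edges of $\tau$ and internal edges. In the resulting gluing $G'$ the bubble $B$ is a component, so $\Phi(G')\leq M(B)+M(Y)$.

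Let $z$ be the number of classes of $Q\vee\tau$ made only of internal edges. The $\sum_c[\sigma_c,\rho_c]$ cycles of $G$ which meet $B$ are replaced with $\sum_c[\sigma_c,\tau]$ cycles in $B$ and $\sum_c[\rho_c,\tau]-3z$ cycles in $Y$. The number of components grows by $|Q\vee\tau|-z$. Hence $\Phi(G')-\Phi(G)=\Gamma(\tau)$.
\end{proof}

The function $\Gamma$ depends only on $(B,Q,\rho)$. It makes sense when $B$ is any union of bubbles, equipped with a partition $Q$ and three pairings $\rho_c$ preserving its blocks. The rest of this subsection holds in that generality.

\begin{lemma} \label{lemma:Gain}
For every pairing $\tau$,
\begin{equation} \label{Gain}
\Gamma(\tau)\geq 2C_0(B,\tau)-3n+3|Q\vee\tau|-2\sum_{c}|Q\vee\tau\vee\sigma_c|+2\sum_c g(\tau,\sigma_c,\rho_c).
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa_c$ be the number of components of the graph $(\tau,\sigma_c,\rho_c)$. Applying \eqref{Euler} to this graph gives
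\begin{equation*}
[\rho_c,\tau]-[\sigma_c,\rho_c]=[\sigma_c,\tau]-n+2\bigl([\rho_c,\tau]-\kappa_c\bigr)+2g(\tau,\sigma_c,\rho_c).
\end{equation*}
The partition into cycles of $\rho_c\cup\tau$ is finer than $Q\vee\tau$. Add the edges of $\sigma_c$ one at a time to both partitions. Whenever an edge merges two classes of the coarser one, it merges two classes of the finer one. So $[\rho_c,\tau]-\kappa_c\geq|Q\vee\tau|-|Q\vee\tau\vee\sigma_c|$. It remains to sum over $c$.
\end{proof}

The partitions in \eqref{Gain} form a two-dimensional complex $\Sigma$. Its {\bf triangles} are the blocks. Its {\bf sides} of color $a$ are the classes of $Q\vee\sigma_a$. Its {\bf points} of type $\{a,b\}$ are the classes of $Q\vee\sigma_a\vee\sigma_b$. Incidence is given by inclusion. We write $N_0,N_1,N_2$ for the numbers of points, sides and triangles. A point $X$ is incident to $x_X$ sides and $t_X$ triangles. If it has type $\{a,b\}$, it is the union of $h_X$ faces of colors $\{a,b\}$, with $2n_X$ vertices in total.

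A point or a side is {\bf pure} if it contains no large block. On a pure point $X$ of type $\{a,b\}$, the three $\rho_c$ coincide, and $X$ is a component of both $(\sigma_a,\sigma_b,\rho_a)$ and $(\sigma_a,\sigma_b,\rho_b)$. If $\gamma_X$ is the genus of this component, then
\begin{equation} \label{PurePoint}
h_X+x_X=n_X+2-2\gamma_X .
\end{equation}
We set $\gamma_X=0$ for the other points. Summing \eqref{Gain} over $\tau=\sigma_1,\sigma_2,\sigma_3$, and using \eqref{Parallel} and \eqref{Euler}, we obtain
\begin{equation} \label{Average}
\sum_{a=1}^3\Gamma(\sigma_a)\ \geq\ n+8\kappa(B)-8g(B)+N_1-4N_0+4\sum_X\gamma_X .
\end{equation}

\subsection{An inequality for two-dimensional complexes}

In this subsection a complex has finitely many points, of three types. A side joins two points of different types. A triangle consists of three points of different types and three sides joining them. Multiple sides and triangles are allowed, and isolated points are not. The {\bf link} of a point $X$ is the bipartite multigraph whose nodes are the sides at $X$ and whose arcs are the triangles at $X$.

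\begin{lemma} \label{lemma:Complex}
If a complex is connected and every link is connected and has no bridge, then
\begin{equation*}
N_2+N_1-4N_0\geq-7 .
\end{equation*}
\end{lemma}

\begin{proof}
Let $T=N_2+N_1-4N_0$. We use induction on $N_0$. If some link is a single node, the complex is a single side and $T=-7$. Otherwise all nodes of all links have degree at least two, so $t_X\geq x_X$. Since
\begin{equation*}
T=\sum_X\Bigl(\frac{t_X}{3}+\frac{x_X}{2}-4\Bigr),
\end{equation*}
we may assume that some point $X$ has $t_X/3+x_X/2<4$. Then $x_X\leq4$. Moreover $t_X\geq4$ if $x_X=3$, and $t_X\leq5$ if $x_X=4$. Let $y\leq x_X$ be the number of distinct neighbors of $X$. We call the sides opposite to $X$ in its triangles the rim sides. They form a connected graph on the $y$ neighbors, so there are at least $y-1$ of them.

\emph{Case $y\leq3$.} Delete $X$ with its sides and triangles. Identify all neighbors of the same type, and identify all rim sides to one side. This lowers $T$ by at least
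\begin{equation*}
t_X+x_X+(y-2)-4(y-1)=t_X+x_X-3y+2\geq0 .
\end{equation*}
The link of each of the two new points is obtained from the old links by merging into one node the rim sides and the sides leading to $X$, and then deleting loops. It is thus connected and has no bridge. The other links are unchanged, and the induction hypothesis applies.

\emph{Case $y=4$.} The link of $X$ has four nodes, at most five arcs and no bridge. It is therefore a 4-cycle with at most one doubled arc. Call the neighbors $X_1,X_2,X_3,X_4$ in cyclic order. Delete $X$ with its sides and triangles, and identify $X_1$ with $X_3$. Identify all rim sides at $X_2$ to one side $S_2$, and all rim sides at $X_4$ to one side $S_4$. This lowers $T$ by at least $4+4+2-8>0$. The links of $X_2$ and $X_4$ change as in the first case.

For $i=1,3$, let $\Lambda_i$ be the link of $X_i$ after these identifications, with the node $XX_i$ deleted. That node was adjacent to $S_2$ and $S_4$ only, and was joined to one of them by a single arc. This arc was not a bridge, so $S_2$ and $S_4$ are connected in $\Lambda_i$, and $\Lambda_i$ is connected. The link of the new point is the union of $\Lambda_1$ and $\Lambda_3$ along $S_2$ and $S_4$. An arc of $\Lambda_1$ lay on a cycle. If this cycle went through $XX_1$, it can be rerouted through $\Lambda_3$. The same holds for the arcs of $\Lambda_3$. So the new link has no bridge, and the induction hypothesis applies.
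\end{proof}

\subsection{Edge-cuts incident on a bubble of genus $g$}

\begin{theorem} \label{thm:Genus}
Let $B$ be a bubble of genus $g$ and $Y$ any union of bubbles. Let $G$ be a gluing of $B\sqcup Y$ in which $B$ has $L\geq1$ large blocks, with $2k_1,\dotsc,2k_L$ vertices. Then
\begin{equation} \label{Stability}
3\bigl(M(B)+M(Y)-\Phi(G)\bigr)\ \geq\ \sum_{l=1}^L(k_l-2)+1-8g .
\end{equation}
In particular, if $G$ is optimal,
\begin{equation} \label{CutBound}
\sum_{l=1}^L(k_l-2)\leq8g-1 .
\end{equation}
\end{theorem}

By \eqref{CutBound}, each incident cut has at most $16g+2$ edges. Since $k_l\geq3$ by Corollary \ref{cor:SmallCuts}, the large cuts have at most $48g-6$ edges altogether.

For $g=0$, the inequality \eqref{CutBound} is impossible, so all blocks are pairs. Opening the 2-edge-cuts makes $B$ a component of an optimal gluing, so these pairs form a pairing which attains $C_1(B)$. This is the maximal 2-cut property of \cite{Bonzom}. Even for planar bubbles, \eqref{Stability} says more, since it bounds the number of cycles lost when the property fails.

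\begin{proof}
By Lemma \ref{lemma:Detach}, it suffices to find $\tau$ such that $3\Gamma(\tau)$ is at least the right-hand side of \eqref{Stability}. We prove this for all triples $(B,Q,\rho)$ with a large block, where $B$ may be disconnected.

Suppose that the two vertices of a pair $\{v,w\}$ lie on a common face. Replace $B$ with $B/vw$ and remove the pair from $Q$ and from the $\rho_c$. The large blocks are unchanged, and the genus does not increase, by Lemma \ref{lemma:Contraction}. A pairing $\tau'$ of $B/vw$ extends to the pairing $\tau=\tau'\cup\{vw\}$ of $B$. Each edge $vw$ of color $c$ adds one to both $[\sigma_c,\tau]$ and $[\sigma_c,\rho_c]$. The pair also adds one to each $[\rho_c,\tau]$ and to $|Q\vee\tau|$. Hence $\Gamma(\tau)=\Gamma(\tau')$. We may therefore assume that no pair lies on a face.

The links of $\Sigma$ are connected by construction. We claim that a pair $\{v,w\}$ is not a bridge in any link. Let $X$ be the point of type $\{a,b\}$ containing it. The face of colors $\{a,b\}$ through $v$ defines a closed walk in the link of $X$, in which each vertex of the face is replaced with its block. As $w$ is not on this face, the walk uses the arc $\{v,w\}$ exactly once. This proves the claim.

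Now double every triangle of $\Sigma$ which is a large block. No link has a bridge any more. If there are $p$ pairs, the new complex has $p+2L$ triangles, and it has at most $\kappa=\kappa(B)$ components. Lemma \ref{lemma:Complex} gives
\begin{equation*}
N_1-4N_0\geq-7\kappa-p-2L .
\end{equation*}
Since $n=p+\sum_lk_l$, the inequality \eqref{Average} becomes
\begin{equation*}
\sum_a\Gamma(\sigma_a)\geq\sum_l(k_l-2)+\kappa-8g .
\end{equation*}
One of the three pairings $\sigma_a$ is therefore as required.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Colored graphs with bubbles of small genus} \label{sec:SmallGenus}
%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Two reductions}

\begin{lemma} \label{lemma:Reduction}
Let $G$ be an optimal gluing of $B\sqcup Y$, with $n(B)\geq2$, and let $vw$ be an internal edge of $B$. Assume that the components $B_1,\dotsc,B_r$ of $B/vw$ are additive. Then $\Phi(G)=M(B)+M(Y)$, the gluing $G/vw$ is optimal, and the cuts incident on $B$ in $G$ are exactly those incident on the $B_i$ in $G/vw$.
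\end{lemma}

\begin{proof}
Every gluing $G'$ of $B/vw\sqcup Y$ is the contraction of a unique gluing $G''$ of $B\sqcup Y$ containing $vw$. If $r'\leq r$ components of $G'$ meet $B/vw$, then \eqref{Contraction} gives
\begin{equation*}
\Phi(G'')=\Phi(G')+q+3(r'-1).
\end{equation*}
By additivity, there is an optimal $G'$ in which each $B_i$ is a component. It maximizes both $\Phi(G')$ and $r'$, and $B$ is a component of the corresponding $G''$. So $\Phi(G)\leq M(B)+M(Y)$, and equality holds since $G$ is optimal. For the same reason, $G/vw$ maximizes both quantities too. It is thus optimal, and the $B_i$ lie in different components of it. Each component of $G\setminus B$ is then attached to a single $B_i$.
\end{proof}

We call $B$ {\bf reduced} in $G$ if it has no incident 2-edge-cut and no pair lies on a face of $B$.

\begin{lemma} \label{lemma:ShortFaces}
Let $B$ be reduced in an optimal gluing $G$. Then $B$ has no face of degree 2. Suppose that $v_1v_2v_3v_4$ is a face of degree 4, and let $e_i$ be the edge of color 0 at $v_i$. Let $G_\parallel$ be obtained by flipping $e_1$ with $e_2$ and $e_3$ with $e_4$, and $G_=$ by flipping $e_2$ with $e_3$ and $e_4$ with $e_1$. Then both are optimal, and $|I(e_i,e_{i+1})|=1$ for all $i$ modulo 4.
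\end{lemma}

\begin{proof}
The edges of color 0 at the vertices of a face are distinct. Every incident cut has at least six edges, by Corollary \ref{cor:SmallCuts}. Flips involving at most four of these edges thus preserve the number of components.

At a face of degree 2, the flip has $|I|\geq2$ and would increase $\Phi$. At a face of degree 4, the flip of $e_i$ and $e_{i+1}$ has $|I|\geq1$ and loses at most one cycle. After it, the flip of the two other edges has $|I|\geq2$ and gains at least one. By optimality, both bounds are equalities.
\end{proof}

If $B$ is reduced and its faces have degree at least 6, a pure point $X$ has $h_X\geq2$ and $n_X\geq3h_X$. Together with \eqref{PurePoint}, this gives
\begin{equation} \label{PureBounds}
t_X=n_X\geq6,\qquad x_X+2\gamma_X\geq6 .
\end{equation}

\subsection{The maximal number of edges up to genus two}

\begin{theorem} \label{thm:Additive}
Every bubble of genus at most two is additive. Consequently, if all but at most one of the bubbles $B_1,\dotsc,B_b$ have genus at most two, their maximal gluings satisfy
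\begin{equation} \label{Formula}
C_0(G)=3+\sum_{i=1}^b\bigl(C_1(B_i)-3\bigr).
\end{equation}
For a bubble $B$ of genus $g\geq3$, one has $M(B\sqcup Y)\leq M(B)+M(Y)+(8g-9)/3$ for all $Y$.
\end{theorem}

The formula \eqref{Formula} was proved in \cite{Bonzom} with genus zero in place of genus at most two. It has a direct meaning for a complex Gaussian tensor with three indices of range $N$ and unit variance. By Wick's theorem, the expectation of the product of the invariants $\operatorname{Tr}_{B_i}$ is the sum of $N^{C_0(G)}$ over all gluings. Under the hypothesis of \eqref{Formula}, a gluing with $\kappa$ components has $C_0\leq\sum_iC_1(B_i)-3(b-\kappa)$. Hence
\begin{equation*}
\Bigl\langle\prod_i\operatorname{Tr}_{B_i}\Bigr\rangle=\prod_i\bigl\langle\operatorname{Tr}_{B_i}\bigr\rangle\,\bigl(1+O(N^{-3})\bigr).
\end{equation*}

\begin{proof}
Suppose that $\delta=M(B\sqcup Y)-M(B)-M(Y)\geq1$. By Corollary \ref{cor:SmallCuts}, there is an optimal gluing $G$ in which all cuts incident on $B$ have at least 20 edges. There is at least one such cut, since $\delta>0$. Then \eqref{Stability} gives
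\begin{equation*}
8L\leq\sum_l(k_l-2)\leq8g-1-3\delta .
\end{equation*}
This proves the last assertion.

Now let $B$ be a non-additive bubble of genus at most two with as few vertices as possible. The same inequality shows that $L=1$. Let $2k\geq20$ be the size of the large block. By Lemmas \ref{lemma:Contraction} and \ref{lemma:Reduction}, no optimal gluing of $B\sqcup Y$ has an internal edge whose ends lie on a common face of $B$. So $B$ is reduced in $G$. Since $G_\parallel$ would have such an edge, Lemma \ref{lemma:ShortFaces} shows that all faces have degree at least 6.

Let $p$, $E$ and $V$ be the numbers of pairs, pure sides and pure points. Then $n=k+p$, $N_1=3+E$ and $N_0=3+V$. Lemma \ref{lemma:Detach} gives $\Gamma(\tau)\leq-1$ for every $\tau$, so \eqref{Average} yields
\begin{equation} \label{Slack}
p+E-4V+4\sum_X\gamma_X\leq14-k\leq4 .
\end{equation}

Suppose $V\geq1$, and sum the inequalities \eqref{PureBounds} over the pure points. All sides at a pure point are pure and all triangles there are pairs. A side is counted at most twice and a pair at most three times. Since $\Sigma$ is connected, some side joins a pure point to a point which is not pure. This side is counted only once, and a pair containing it at most twice. Therefore
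\begin{equation*}
E+\sum_X\gamma_X\geq3V+1,\qquad p\geq\max(6,\,2V+1).
\end{equation*}
The left-hand side of \eqref{Slack} is then at least $p+1-V\geq\max(7-V,V+2)\geq5$, a contradiction.

So $V=0$ and $p+E\leq4$. A pure side contains at least two pairs, because the vertices of a pair are not adjacent. If $E\geq2$, then $p=2$, and two pure sides of different colors consist of the same two pairs. These pairs would form a pure point. Hence $E\leq1$, that is, $\sum_c|Q\vee\sigma_c|\leq4$.

Take $\tau$ attaining $C_1(B)$. In \eqref{Gain}, the quantity $3|Q\vee\tau|-2\sum_c|Q\vee\tau\vee\sigma_c|$ equals $-3$ if $|Q\vee\tau|=1$, and is at least $6-8$ otherwise. So $\Gamma(\tau)\geq s(B)$, which is non-negative by Proposition \ref{prop:Surplus}. This contradicts $\Gamma(\tau)\leq-1$, so $B$ is additive. The formula \eqref{Formula} follows by splitting off the additive bubbles one at a time.
\end{proof}

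\subsection{Edge-cuts incident on a toroidal bubble}

We need one more estimate. Let $B$ be a bubble with $f=n$, let $\pi$ be a pairing, and let $\kappa_{ab}$ be the number of components of $(\sigma_a,\sigma_b,\pi)$. Adding up \eqref{Euler} for these three graphs gives
\begin{equation} \label{Components}
C_0(B,\pi)\leq n+\kappa_{12}+\kappa_{13}+\kappa_{23}.
\end{equation}
We call a face {\bf closed} if $\pi$ pairs its vertices among themselves. Every component which is not a closed face contains at least two faces of $B$.

\begin{theorem} \label{thm:Torus}
Let $B$ be a bubble of genus one in an optimal gluing $G$, the other bubbles being arbitrary. Then at most one cut incident on $B$ has more than two edges, and such a cut is a $P_1$-cut or a $P_2$-cut.
\end{theorem}

Opening all the incident cuts shows that the pairs, completed by any reflection of the large block, attain $C_1(B)$. This is the form taken by the maximal 2-cut property on the torus. Both exceptions occur. The $P_1$-cut joins two copies of $K_{3,3}$ \cite{Stuffed}, and the $P_2$-cut is the case $g=1$ of Theorem \ref{thm:Sharp} below.

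\begin{proof}
Take a counterexample with $n(B)$ minimal, and then with as few incident cuts as possible. By \eqref{CutBound}, $\sum_l(k_l-2)\leq7$. By Corollary \ref{cor:SmallCuts}, each $k_l$ is $3$, $5$, $7$ or $9$, and each incident cut can be opened without losing optimality. An opening does not affect the other blocks or their outer boundaries. By Lemma \ref{lemma:Rigid}, the outer boundary decides whether a cut is a $P_r$-cut.

By minimality, there is thus no incident 2-edge-cut. If there are several large blocks, there are exactly two, and both are $P_r$-cuts. The bound $\sum_l(k_l-2)\leq7$ then forces $r=1$. We are left with two situations:
\begin{itemize}
\item[(a)] there is one large block $Z$, with $k\in\{5,7,9\}$, and its cut is not a $P_2$-cut;
\item[(b)] there are two large blocks $Z,Z'$, and both cuts are $P_1$-cuts.
\end{itemize}

The theorem holds for $B$ in every optimal gluing where the ends of an internal edge $vw$ lie on a common face. Indeed, the components of $B/vw$ are smaller than $B$, and all are planar except possibly one of genus one. They are additive by Theorem \ref{thm:Additive}, so Lemma \ref{lemma:Reduction} applies, and we conclude by minimality and Theorem \ref{thm:Genus}. In particular, $B$ is reduced in $G$.

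\medskip\noindent{\bf $B$ has no face of degree 4.} Suppose it has one, say with colors $\{1,2\}$, and use the notation of Lemma \ref{lemma:ShortFaces}. The theorem holds for $B$ in $G_\parallel$ and in $G_=$. Call $v_i$ marked if it lies in a large block.

If at most one of $v_i,v_{i+1}$ is marked, the flip of $e_i$ and $e_{i+1}$ changes neither $G\setminus B$ nor the outer boundaries. Since $G$ is a counterexample, each of $G_\parallel$ and $G_=$ must involve a flip at two marked vertices. Hence at least three of the $v_i$ are marked.

In situation (b), the four $v_i$ are not all in one block, because the inner boundary $P_1$ has no face of degree 4. A flip at two marked vertices removes them from their blocks, and merges these blocks if they are distinct. So the large blocks of $G_\parallel$ contain 8 or 10 vertices in total. The theorem allows only 0, 6 or 18.

In situation (a), let $K$ be obtained from $B$ by contracting all internal edges other than the $e_i$. Each of $G_\parallel$ and $G_=$ has one large block, with at least six vertices. Their inner boundaries are $K/v_1v_2/v_3v_4$ and $K/v_2v_3/v_4v_1$. They have the same size, so both are isomorphic to the same $P_r$.

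No edge of color 3 in $K$ joins two of the $v_i$, because $|I(e_i,e_{i+1})|=1$. Deleting the $v_i$ from the faces of colors $\{1,3\}$ of $K$ thus leaves two nonempty paths. One of the two double contractions closes these paths into two faces, and the other into a single face. So the two inner boundaries have different values of $f_{13}$, a contradiction.

\medskip
All faces now have degree at least 6. Since $f=n$, all of them are hexagons, $f_{ab}=n/3$, and $C_1(B)\geq5n/3$ by \eqref{Parallel}.

\medskip\noindent{\bf Situation (b) is impossible.} Open the two cuts along independent, uniformly chosen reflections. This gives a random pairing $\pi$ which always attains $C_1(B)$. If $h$ faces are closed, \eqref{Components} gives $C_1(B)\leq(3n+h)/2$. So $h\geq n/3$, and $h\geq4$ if $n=6$, by Proposition \ref{prop:Surplus}.

Each of $Z,Z'$ is the vertex set of at most one face, since $B$ is connected. A closed face contains no vertex of a pair, as $B$ is reduced. Any other closed face therefore meets both $Z$ and $Z'$ in proper nonempty subsets. Two distinct reflections of $P_1$ generate a group which is transitive on its six vertices, so such a subset is preserved by at most one reflection. The mean of $h$ is thus at most $2+(n-2)/9$. This is less than $n/3$ for $n\geq9$, and less than 4 for $n=6$.

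\medskip\noindent{\bf Situation (a) is impossible.} Give each point the weight
\begin{equation*}
W(X)=h_X+\frac{x_X}{2}-4+4\gamma_X .
\end{equation*}
The sum of the weights is the right-hand side of \eqref{Average}, so it is at most 0. A pure point has $W\geq1$ by \eqref{PureBounds}. The three other points contain $Z$, so they have $h_X\geq2$. We claim that $n\in\{6,9\}$ and $N_1=3$.

If these three points all have $h_X\geq3$, their weights are non-negative and must vanish. Then there is no pure point, $n=9$ and $N_1=3$.

Otherwise one of them, say the point $X$ of type $\{1,2\}$, has $h_X=2$. It consists of $Z$ and at most one pair. A single pair is not a side, so $x_X=2$ and $W(X)=-1$. If $X$ contains all vertices of $B$, then $n=6$, and $N_1=3$ for the same reason. Suppose it does not. As $X$ is a side of color 1, it is contained in a point $X'$ of type $\{1,3\}$, and strictly so because $B$ is connected. Then $h_{X'}\geq3$ and $x_{X'}\geq3$, so $W(X')\geq1/2$. The same holds for the type $\{2,3\}$. There is also a pure point of type $\{1,2\}$. The total weight is at least 1, a contradiction. This proves the claim.

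Since $N_1=3$, each $Q\vee\sigma_c$ has a single class, and \eqref{Gain} gives
\begin{equation} \label{LastStep}
0\geq\Gamma(\tau)\geq\bigl(2C_0(B,\tau)-3n-3\bigr)+3\bigl(|Q\vee\tau|-1\bigr)
\end{equation}
for every $\tau$. Hence $s(B)\leq0$. By Proposition \ref{prop:Surplus} and parity, $n=9$ and $C_1(B)=15$. Items 1 and 3 of Lemma \ref{lemma:Cells} would give 16, so they do not apply. The edges of color 3 thus fill a $3\times3$ array whose rows are all ordered alike, and whose columns are all ordered alike. This means that $B=P_2$.

If $Q$ had a pair, the reflection $\tau$ containing it would have $|Q\vee\tau|\geq2$, contradicting \eqref{Reflection} and \eqref{LastStep}. So $Z$ contains all vertices of $B$, and its inner boundary is $P_2$. By Lemma \ref{lemma:Rigid}, its cut is a $P_2$-cut, which contradicts (a).
\end{proof}

\begin{corollary}
Suppose that all bubbles but at most one have genus at most one. A connected gluing is maximal if and only if it is obtained by splices from the one-bubble graphs $(B_i,\pi_i)$, for some pairings $\pi_i$ attaining $C_1(B_i)$.
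\end{corollary}

\begin{proof}
Splices preserve $\Phi$, so such a gluing satisfies \eqref{Formula}. Conversely, a maximal gluing with several bubbles has a cut incident on a bubble of genus at most one. It is a $P_r$-cut by Theorems \ref{thm:Genus} and \ref{thm:Torus}. Opening it along a reflection gives two maximal gluings with fewer bubbles, and we conclude by induction.
\end{proof}

\subsection{Optimality of the bound}

\begin{theorem} \label{thm:Sharp}
For every $g\geq0$, there is a maximal gluing of two bubbles of genus $g$ which are joined by a cut with $16g+2$ edges.
\end{theorem}

\begin{proof}
For $g=0$, take two copies of $P_0$. For $g\geq1$, we first show that $C_1(P_2)=15$.

The faces of $P_2$ of each type can be labeled by $\ZZ_3$ so that the white vertex $(x,y)$ lies on the faces $x$, $y$, $x+y$, and the black vertex $(x,y)$ on the faces $x$, $y$, $x+y-1$. Thus two faces of different types share exactly one edge, and no two vertices lie on the same three faces. In particular, the three faces at a vertex cannot all be closed.

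Suppose $C_0(P_2,\pi)\geq16$. By \eqref{Components}, the $\kappa_{ab}$ add up to at least 7. If $\kappa_{ab}=3$, all faces of that type are closed, and if $\kappa_{ab}=2$, one of them is. If all $\kappa_{ab}\geq2$, one of them equals 3, and we find three closed faces at a vertex. So the $\kappa_{ab}$ are $3,3,1$. Then $\pi$ is one of the $\sigma_c$, and $C_0(P_2,\pi)=15$, a contradiction.

Now join $g$ copies of $P_2$ into a chain by $g-1$ disjoint edges of color 0, and contract these edges. The result is a bubble $B_g$ of genus $g$, the connected sum of the copies, with $n=8g+1$. Let $\bar B_g$ be its mirror image, in which black and white are exchanged. By \eqref{Contraction}, every connected gluing of $B_g\sqcup\bar B_g$ has the same $C_0$ as a connected gluing of $2g$ copies of $P_2$. By \eqref{Formula}, it has $C_0\leq24g+3$.

The gluing which joins each vertex of $B_g$ to its mirror image has one cycle for each edge of $B_g$. So it has $C_0=3n=24g+3$ and is maximal. Its cut has $2n=16g+2$ edges.
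\end{proof}

Two questions remain open. First, we do not know the smallest genus of a non-additive bubble. It is at least three by Theorem \ref{thm:Additive}, and it is finite by the following version of the argument of \cite{GJS}. For a fixed pairing $\pi$ and a uniformly random $\sigma$, the mean of $n^{[\sigma,\pi]}$ is $\binom{2n-1}{n}\leq4^n$. Three independent random pairings therefore have $C_1\geq3n/2$ with probability at most $n!\,64^nn^{-3n/2}$, which tends to zero. So some bubble has negative surplus, and gluing it to its mirror image exceeds \eqref{Formula}.

Second, Theorem \ref{thm:Genus} allows up to $8g-1$ large cuts incident on a bubble of genus $g\geq1$. We have shown that there are at most $g$ only for $g\leq1$.

%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{Uncoloring} V.~Bonzom, R.~Gurau and V.~Rivasseau, \emph{Random tensor models in the large $N$ limit: uncoloring the colored tensor models}, Phys. Rev. D {\bf 85} (2012) 084037.

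\bibitem{Lionni} L.~Lionni, \emph{Colored discrete spaces: higher dimensional combinatorial maps and quantum gravity}, arXiv:1710.03663.

\bibitem{Bonzom} V.~Bonzom, \emph{Maximizing the number of edges in three-dimensional colored triangulations whose building blocks are balls}, arXiv:1802.06419.

\bibitem{HDR} V.~Bonzom, \emph{Some structural and enumerative aspects of discrete surfaces and PL-manifolds}, arXiv:2212.12200.

\bibitem{Octahedra} V.~Bonzom and L.~Lionni, \emph{Counting gluings of octahedra}, arXiv:1608.00347.

\bibitem{Stuffed} V.~Bonzom, L.~Lionni and V.~Rivasseau, \emph{Colored triangulations of arbitrary dimensions are stuffed Walsh maps}, Electron. J. Combin. {\bf 24} (2017).

\bibitem{GJS} R.~Gurau, F.~Joos and B.~Sudakov, \emph{The large $N$ factorization does not hold for arbitrary multi-trace observables in random tensors}, arXiv:2506.15362.

\bibitem{BK} J.~Berthold and H.~Keppler, \emph{Low order maximally single-trace graphs as the first counterexamples to large $N$ factorization in random tensors}, arXiv:2603.08638.

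\bibitem{CCL} S.~Carrozza, J.~Chevrier and L.~Lionni, \emph{Large $N$ factorization of families of tensor trace-invariants}, preprint (2026).

\bibitem{Smith} B.~Smith, \emph{Radially reducing random tensors for non-melonic cumulants and melonic factorization}, arXiv:2611.39278.

\bibitem{XuSankoff} A.~W.~Xu and D.~Sankoff, \emph{Decompositions of multiple breakpoint graphs and rapid exact solutions to the median problem}, in Algorithms in Bioinformatics (WABI 2008), Springer.

\bibitem{PWW} G.~Penington, M.~Walter and F.~Witteveen, \emph{Fun with replicas: tripartitions in tensor networks and gravity}, arXiv:2211.16045.

\end{thebibliography}

\end{document}
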